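\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tU}{\widetilde{\mathbf{U}}}
\newcommand{\tUi}{\widetilde{\mathbf{U}}^\imath}
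\newcommand{\tT}{\widetilde{\mathbf{T}}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfp}{\mathsf{p}}

\begin{document}

\title[Dual canonical bases in Kac--Moody type]{Dual canonical bases of $\imath$quantum groups of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a bar-invariant dual canonical basis, preserved by the relative braid group, for every quasi-split universal $\imath$quantum group of symmetrizable Kac--Moody type. Its structure constants are integral once the quantum integers are inverted. For every affine type, twisted or not, and every diagram involution, a second construction gives a basis with structure constants in $\Z[v^{\pm1/2}]$. It also applies to quantum loop algebras. Lu and Pan expected integrality in general. We show that it fails for the Drinfeld double of every Cartan matrix not of finite type, and for a split $\imath$quantum group of symmetric type and rank four.
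\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A symmetrizable generalized Cartan matrix $C$ and a diagram involution $\tau$ determine a quasi-split universal $\imath$quantum group $\tUi$ \cite{LW22}. The Drinfeld double quantum group $\tU$ is the case in which $\tau$ exchanges two copies of one diagram.

In type ADE, Qin \cite{Q16} obtained a positive basis of $\tU$ from quiver varieties, and Lu and Wang \cite{LW21} extended his construction to $\tUi$. Lu and Pan \cite{LP25} constructed the dual canonical basis attached to a Dynkin $\imath$quiver by applying Lusztig's Lemma to a rescaled Hall basis, and obtained its invariance under the relative braid group. Chen, Lu, Pan, Ruan and Wang \cite{CLPRW25,CLPRW26} replaced $\imath$Hall algebras by $\imath$Hopf algebras and extended both results to all quasi-split finite types.

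All these constructions assume finite type, where Lusztig's bilinear form takes Laurent polynomial values on the dual canonical basis of $\bU^+$. In other types the values have denominators. For $\tU$ this was observed by Berenstein and Greenstein \cite{BG17}, whose double canonical basis involves scalar multipliers for this reason.

\subsection{Goal}

Lu and Pan regard their basis as an extension of the dual canonical basis of $\bU^+$. They expect \cite[\S1.3]{LP25} that an integral, bar-invariant and braid-invariant extension exists in other types, and that it is positive in symmetric types. We study this expectation for all quasi-split Kac--Moody types. We show that the two invariance properties can always be achieved, that integrality can be achieved as well in affine type, and that integrality fails in general.

\subsection{Main results}

Let $\bB^*$ be the dual canonical basis of Lusztig's algebra $\ff\cong\bU^+$, and let $\cz=\Z[v^{\pm1/2}]$. The $\imath$Hopf realization gives $\tUi$ a standard basis
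\[
[\alpha,b]=\K_\alpha\diamond[0,b],\qquad \alpha\in\Z^\I,\ b\in\bB^*,
\]
with a partial order $\prec$ on its index set; see \S\ref{subsec:standard}. It takes the place of the rescaled Hall basis. Let $\cz_C$ be the localization of $\cz$ at the denominators of the values $(b,b')$, for $b,b'\in\bB^*$. By Proposition~\ref{prop:den},
\[
\cz_C\subset\cz\big[\,[n]^{-1}\mid n\geq2\,\big],
\]
and $\cz_C=\cz$ exactly in finite type.

\begin{mainthm}[Theorem~\ref{thm:general}]\label{A}
For every pair $(C,\tau)$, the algebra $\tUi$ has a basis $\{L_{\alpha,b}\}$ with the following properties.
\begin{enumerate}
\item $\ov{L_{\alpha,b}}=L_{\alpha,b}=\K_\alpha\diamond L_{0,b}$.
\item $L_{\alpha,b}-[\alpha,b]\in\sum_{(\alpha,b)\prec(\beta,b')}\big(\Q(v)\cap v^{-1}\Z[[v^{-1}]]\big)[\beta,b']$.
\item The relative braid group operators $\tT_i$ permute the basis.
\item The structure constants lie in $\cz_C$.
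\end{enumerate}
In finite type this is the basis of \cite{LP25,CLPRW26}.
\end{mainthm}

Outside finite type, the bar-involution need not preserve the lattice spanned by the standard basis, so Lusztig's Lemma does not apply. We first construct a braid-invariant basis of that lattice, and then combine it with its image under the bar-involution.

In affine type the denominators can be removed by passing to a different lattice.

\begin{mainthm}[Theorems~\ref{thm:affine} and~\ref{thm:loop}]\label{B}
Let $C$ be indecomposable of affine type, twisted or untwisted.
\begin{enumerate}
\item For every $\tau$, the algebra $\tUi$ has a basis with properties \textup{(1)--(3)} of Theorem~\ref{A} and with structure constants in $\cz$.
\item The quantum loop algebra $\tU/(K_\delta-K'_\delta)$ has such a basis too.
\end{enumerate}
\end{mainthm}

The proof attaches to $\ff$ a central copy of its imaginary part, carrying the opposite bilinear form. Matrix coefficients of level zero modules generate a lattice in this extension on which the form is integral. We then specialize the added center. The model is the passage from $\widehat{\mathfrak{sl}}_n$ to $\widehat{\mathfrak{gl}}_n$. For the $q$-Onsager algebra, a central extension of this kind is studied in \cite{Te21}.

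The last result limits how far Theorem~\ref{B} can be extended. Call a basis \emph{triangular} if it is stable under the operators $\K_\alpha\diamond$ and is unitriangular with respect to the standard basis, with arbitrary coefficients. This is the sense in which we ask a basis to extend $\bB^*$. Neither bar-invariance nor braid invariance is assumed.

\begin{mainthm}[Theorems~\ref{thm:double} and~\ref{thm:split}]\label{C}\leavevmode
\begin{enumerate}
\item For the Drinfeld double $\tU$ of $C$, the ring $\cz_C$ is the smallest localization of $\cz$ containing the structure constants of a triangular basis. Hence $\tU$ has an integral triangular basis if and only if $C$ is of finite type.
\item The split $\imath$quantum group of the symmetric Cartan matrix
\begin{equation}\label{eq:rank4}
\begin{pmatrix}2&-1&0&0\\-1&2&-3&0\\0&-3&2&-1\\0&0&-1&2\end{pmatrix}
\end{equation}
has no integral triangular basis.
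\end{enumerate}
\end{mainthm}

Thus the expectation of \cite{LP25} fails in general, both for quantum groups and for split $\imath$quantum groups. We leave two questions open. We do not determine whether integrality fails for \emph{every} indefinite $C$. We also prove no positivity statement for the bases of Theorem~\ref{B}.

\subsection{Organization}

Section~\ref{sec:prelim} recalls the $\imath$Hopf realization, gives a formula for the bar-involution, and studies the denominators of the bilinear form. Theorem~\ref{A} is proved in Section~\ref{sec:general}, Theorem~\ref{B} in Section~\ref{sec:affine}, and Theorem~\ref{C} in Section~\ref{sec:obstruction}.

\section{Quantum groups and $\imath$quantum groups}\label{sec:prelim}

\subsection{Quantum groups}

Let $C=(c_{ij})_{i,j\in\I}$ have symmetrizer $(d_i)$. Put $(\alpha_i,\alpha_j)=d_ic_{ij}$, $v_i=v^{d_i}$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. Let $\tau$ be an involution of $\I$ preserving this form; $\tau=\mathrm{id}$ is allowed. We use the rings
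\[
\ca=\Z[v^{\pm1}],\quad \ca_\Q=\Q[v^{\pm1}],\quad \co=\Q(v)\cap\Z[[v^{-1}]],\quad \ca_\infty=\Q(v)\cap\Z((v^{-1})).
\]
Note that $\ca_\infty=\co\oplus v\Z[v]$ and $\ca=\ca_\Q\cap\ca_\infty$. The symbol $v^*$ stands for an unspecified integer power of $v$.

We follow the conventions of \cite{Lus93}. The $\Q(v)$-algebra $\ff$ has generators $\theta_i$, an integral form $\ff_\ca$, and an anti-involution $\sigma$ fixing the $\theta_i$. The weight of a homogeneous $x$ is $|x|$. We write $r(x)=\sum x'\otimes x''$ for the twisted coproduct and $\sum x'\otimes x''\otimes x'''$ for its iterate. The symmetric bilinear form satisfies $(\theta_i,\theta_i)=(1-v_i^{-2})^{-1}$ and $(x,y_1y_2)=(r(x),y_1\otimes y_2)$. Let $\bB^*$ be dual to the canonical basis, and let $\bA$ be its $\ca$-span. Thus $\theta_i^*=(1-v_i^{-2})\theta_i\in\bB^*$.

The quantum group $\bU$ has generators $e_i=\theta_i^+$ and $f_i=\theta_i^-$. The symmetries $T_i=T''_{i,1}$ act on $\bU$ and on its integrable modules. We apply them to $\ff$ through $x\mapsto x^+$.

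For $J\subset\I$, let $\ff_J$, $\bA_J$, $\bB^*_J$ be the parts with weights in $\N^J$. Put
\[
\ff[J]=\Big(\sum_{j\in J}\theta_j\ff\Big)^\perp,\qquad {}^\sigma\ff[J]=\sigma(\ff[J]).
\]
We use the following facts from \cite{Lus93,Lus96,Ka94,Ki17}, and their images under $\sigma$.
\begin{itemize}
\item[(F1)] $\bA$ is a subalgebra with $r(\bA)\subset\bA\otimes\bA$, and $\sigma$ and $\tau$ permute $\bB^*$. Moreover $(b,b')\in\delta_{b,b'}+v^{-1}\co$ for $b,b'\in\bB^*$. In particular $\ca_\infty\bA=\ca_\infty\ff_\ca$.
\item[(F2)] Multiplication $\ff_J\otimes\ff[J]\to\ff$ is a bijective isometry. The space $\ff[J]$ is spanned by a subset of $\bB^*$, and $r(\ff[J])\subset\ff[J]\otimes\ff$.
\item[(F3)] Let $J$ be of finite type, with longest element $w_J$. Then $T_{w_J}$ is an isometry $\ff[J]\to{}^\sigma\ff[J]$ which matches the elements of $\bB^*$. Along a reduced word of $w_J$, all intermediate images lie in $\ff$. The products $ux$, for $u\in\bB^*_J$ and $x\in\bB^*\cap\ff[J]$, form a $\Z[v^{-1}]$-basis of $\Z[v^{-1}]\bB^*$ which agrees with $\bB^*$ modulo $v^{-1}$.
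\item[(F4)] The map $\psi$ given by $v\mapsto v^{-1}$ and $b\mapsto v^{(|b|,|b|)/2}b$, for $b\in\bB^*$, is a ring anti-automorphism of $\ff$.
\end{itemize}

\subsection{The $\imath$quantum groups}\label{subsec:iHopf}

We use the presentation of $\tU$ in \cite{LP25,CLPRW26}, in which $[E_i,F_j]=\delta_{ij}(v_i^{-1}-v_i)(K_i-K_i')$. The algebra $\tUi$ is the $\Q(v^{1/2})$-subalgebra generated by $B_i=F_i+E_{\tau i}K_i'$ and $\widetilde k_i^{\pm1}$, where $\widetilde k_i=K_iK'_{\tau i}$. Put $\K_i=v^{(\alpha_i,\alpha_{\tau i})/2}\widetilde k_i$, and define $\K_\alpha$ multiplicatively for $\alpha\in\Z^\I$.

Let $H=\bigoplus_{\beta\in\Z^\I}\ff h_\beta$ be the Hopf algebra in which the $h_\beta$ are group-like and
\[
h_\beta h_\gamma=h_{\beta+\gamma},\qquad h_\beta x=v^{(\beta,|x|)}xh_\beta,\qquad \Delta(x)=\sum x'h_{|x''|}\otimes x''.
\]
For $X\subset\ff$ we write $X[h]=\sum_\beta Xh_\beta$. The formula $\langle xh_\beta,yh_\gamma\rangle=v^{(\tau\beta,\gamma)}(\tau x,y)$ defines a symmetric Hopf pairing on $H$. Writing $\Delta(a)=a_1\otimes a_2$, set
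\[
a*b=\langle a_1,b_2\rangle\, a_2b_1.
\]
This product is associative, for any Hopf algebra with a Hopf pairing \cite[\S2.1]{CLPRW25}. For $x,y\in\ff$ it reads
\begin{equation}\label{eq:star}
\begin{gathered}
x*y=\sum(\tau x',y'')\,x''y'h_{|y''|},\\
h_\beta*x=h_\beta x,\qquad x*h_\beta=v^{(\tau\beta,|x|)}xh_\beta.
\end{gathered}
\end{equation}
It is graded by $\deg(xh_\beta)=|x|+\beta+\tau\beta$. By \cite[Theorem B]{CLPRW25}, there is an algebra isomorphism
\[
\tUi\cong\big(\Q(v^{1/2})\otimes_{\Q(v)}H,*\big),\qquad B_i\mapsto v_i^{1/2}\theta_i^*,\quad \K_\alpha\mapsto v^{(\alpha,\tau\alpha)/2}h_{\tau\alpha}.
\]
A related star product appears in \cite{KY20}. We identify the two algebras.

\subsection{The bar-involution}

The bar-involution of $\tUi$ is the anti-automorphism which inverts $v^{1/2}$ and fixes all $B_i$ and $\K_i$. Extend $\psi$ to an anti-automorphism of $H$ fixing the $h_\beta$. It commutes with $\Delta$. If $S$ is the antipode, then
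\begin{equation}\label{eq:psipair}
\ov{\langle\psi a,\psi b\rangle}=\langle S^{-1}a,b\rangle.
\end{equation}
Indeed, both sides satisfy the rules of a Hopf pairing with the order of products reversed, and they agree on the generators $\theta_i^*$ and $h_\beta$.

\begin{lemma}\label{lem:bar}
Let $\Xi(a)=\langle a_1,a_3\rangle a_2$. Then $\ov a=\Xi(\psi a)$ for $a\in H$. For $x\in\ff$ we have
\[
\Xi(x)=\sum(\tau x',x''')\,x''h_{|x'''|}.
\]
\end{lemma}

\begin{proof}
The second formula follows from the definitions. The map $\Xi\psi$ fixes $B_i$ and $\K_i$, so it suffices to show that it reverses $*$. By \eqref{eq:psipair}, this amounts to the identity $\Xi(\langle S^{-1}a_1,b_2\rangle b_1a_2)=\Xi(b)*\Xi(a)$. Its left side is
\[
\langle S^{-1}a_1,b_6\rangle\langle a_2,b_5\rangle\langle b_1,b_4\rangle\langle b_2,a_5\rangle\langle a_3,a_6\rangle\,b_3a_4.
\]
The first two factors cancel by the antipode axiom. What remains is
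\[
\langle b_1,b_4\rangle\langle b_2,a_3\rangle\langle a_1,a_4\rangle\,b_3a_2=\Xi(b)*\Xi(a).\qedhere
\]
\end{proof}

\subsection{Denominators}

For $\nu=\sum\nu_i\alpha_i$, put $N(\nu)=\frac12(\nu,\nu)-\sum\nu_id_i$. Evaluating on monomials gives $S^{-1}(x)=(-1)^{\hgt\nu}v^{-N(\nu)}\sigma(x)h_{-\nu}$ for $x\in\ff_\nu$. Hence, for $\nu\neq0$, the antipode axiom reads
\begin{equation}\label{eq:antipode}
x+(-1)^{\hgt\nu}v^{-N(\nu)}\sigma(x)=\sum_{|x'|,|x''|\neq0}\pm v^*x''\sigma(x').
\end{equation}
For $b,b'\in\bB^*$ of weight $\nu$, formula \eqref{eq:psipair} with $\tau=\mathrm{id}$ gives
\begin{equation}\label{eq:barform}
\ov{(b,b')}=(-1)^{\hgt\nu}v^{(\nu,\nu)-N(\nu)}(\sigma b,b').
\end{equation}

Let $\ca_C$ be the localization of $\ca$ at the reduced denominators of all $(b,b')$, and let $\cz_C=\ca_C[v^{1/2}]$. The next proposition should be compared with the results on denominators in \cite{BG17}.

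\begin{proposition}\label{prop:den}
Let $\ca'=\ca\big[[n]^{-1}\mid n\geq2\big]$.
\begin{enumerate}
\item We have $\ca_C\subset\ca'$, and $(\bA_\nu,\bA_\nu)\subset(v-v^{-1})\ca_C$ for $\nu\neq0$.
\item We have $\ca_C=\ca$ if and only if $C$ is of finite type.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $[n]$ are prime to $v-v^{-1}$, so it suffices to prove $(\bA_\nu,\bA_\nu)\subset(v-v^{-1})\ca'$. We use induction on $\hgt\nu$.

Suppose that $(\nu,\alpha_i)>0$ for some $i$. By (F2) and (F3), $\bA_\nu$ is the orthogonal sum of the modules $(\theta_i^*)^n(\bA\cap\ff[i])_{\nu-n\alpha_i}$. For $n>0$ the norm of $(\theta_i^*)^n$ lies in $(v-v^{-1})\ca$. The summand with $n=0$ embeds isometrically in $\bA_{s_i\nu}$. So induction applies to every summand.

Otherwise $(\nu,\nu)\leq0$, so $N(\nu)<0$. Let $x\in\bA_\nu$. Applying \eqref{eq:antipode} to $x$ and $\sigma(x)$ shows that $(1-v^{-2N(\nu)})x$ is a sum of products of two elements of $\bA$ of nonzero weight. By induction its pairing with $\bA$ lies in $(v-v^{-1})^2\ca'$. The claim follows.

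(2) In finite type only the first case above occurs, and it introduces no denominators. For the converse we may assume that $C$ is indecomposable. If $b\in\bB^*$ and $(b,b)\in\ca$, then (F1) gives
\begin{equation}\label{eq:poly}
(b,b)\in1+v^{-1}\Z[v^{-1}],\qquad \ov{(b,b)}\in1+v\Z[v].
\end{equation}
If $C$ is indefinite, some $\nu\in\N^\I$ has $(\nu,\nu)<0$. After replacing $\nu$ by a multiple, we have $(\nu,\nu)-N(\nu)<0$. For $b$ of weight $\nu$, formula \eqref{eq:barform} then gives $\ov{(b,b)}\in v^{-1}\co$, contrary to \eqref{eq:poly}.

If $C$ is affine, choose a vertex $0$ with coefficient $1$ in the null root $\delta$, and let $J=\I\setminus\{0\}$. Since $\delta$ is a root, (F2) provides $b\in\bB^*\cap\ff[J]$ of weight $\delta$. For $x=b$, every $x'$ on the right of \eqref{eq:antipode} lies in $\ff[J]$, so its weight involves $\alpha_0$. Hence $x''\in\ff_J$, and the right side is orthogonal to $b$. Together with \eqref{eq:barform} this gives $\ov{(b,b)}=-(b,b)$, again contrary to \eqref{eq:poly}.
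\end{proof}

\section{Dual canonical bases via standard bases}\label{sec:general}

In this section $(C,\tau)$ is arbitrary.

\subsection{Standard bases}\label{subsec:standard}

As in \cite{BG17,LP25}, put $\K_\alpha\diamond a=v^{(\alpha-\tau\alpha,\deg a)/2}\K_\alpha*a$. This is an action of $\Z^\I$ which commutes with the bar-involution. For $x\in\ff_\nu$ and $\mu=\nu+\alpha+\tau\alpha$, define
\begin{equation}\label{eq:standard}
[\alpha,x]=v^{(\nu,\nu)/4}\,\K_\alpha\diamond x=v^{(\mu,\mu)/4-(\alpha,\alpha)/2}\,xh_{\tau\alpha}.
\end{equation}
The elements $[\alpha,b]$, for $b\in\bB^*$, form the \emph{standard basis} of $\tUi$. Let $\cm$ be their $\ca$-span and $\cl$ their $\co$-span.

Write $(\alpha,b)\prec(\beta,b')$ if $[\alpha,b]$ and $[\beta,b']$ have the same degree and $0\neq\beta-\alpha\in\N^\I$. Each index has finitely many indices above it. By Lemma~\ref{lem:bar}, (F1), (F4) and Proposition~\ref{prop:den},
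\begin{equation}\label{eq:barmatrix}
\ov{[\alpha,b]}-[\alpha,b]\in\sum_{(\alpha,b)\prec(\beta,b')}\big(\ca_\infty\cap(v-v^{-1})\ca_C\big)[\beta,b'].
\end{equation}

\begin{definition}\label{def:dcb}
A basis $\{L_{\alpha,b}\}$ of $\tUi$ is \emph{triangular} if $L_{\alpha,b}=\K_\alpha\diamond L_{0,b}$ and
\[
L_{\alpha,b}-[\alpha,b]\in\sum_{(\alpha,b)\prec(\beta,b')}\Q(v^{1/2})[\beta,b'].
\]
It is a \emph{dual canonical basis} if, in addition, these coefficients lie in $v^{-1}\co$, its elements are bar-invariant, and it is permuted by the operators $\tT_i$ recalled below. A basis is \emph{integral} if its structure constants lie in $\cz$.
\end{definition}

We do not claim that these conditions determine the basis. Each of our two constructions singles out one such basis.

\subsection{Braid group actions}

Let $i\in\I$ be such that $J=\{i,\tau i\}$ is of finite type, and put $r_i=w_J$. The relative braid group operator $\tT_i$ is an automorphism of $\tUi$; see \cite{Z23}, and \cite{CLPRW25} for the normalization. It commutes with the bar-involution and sends $\K_\alpha$ to $\K_{r_i\alpha}$.

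Let $u\mapsto u^\dagger$ be the automorphism of $\ff_J$ which equals $\tau$ if $c_{i,\tau i}=0$ and is the identity otherwise. We use \cite[Theorem A(iii)]{CLPRW26}, which holds in Kac--Moody type. In the notation \eqref{eq:standard} it says that
\begin{equation}\label{eq:braid}
\tT_i[\alpha,ux]=\big[r_i(\alpha+|u|),\,T_{r_i}(x)\,u^\dagger\big],\qquad u\in\ff_J,\ x\in\ff[J].
\end{equation}

\begin{lemma}\label{lem:crystal}
The operator $\tT_i$ preserves $\cm$ and $\cl$, and it permutes the classes of the standard basis in $\cl/v^{-1}\cl$.
\end{lemma}

\begin{proof}
Let $u$ run over $\bB_J^*$ and $x$ over $\bB^*\cap\ff[J]$. By (F3), each of the families $\{[\alpha,ux]\}$ and $\{[\alpha,T_{r_i}(x)u^\dagger]\}$ is a basis of the $\Z[v^{-1}]$-span of the standard basis, and agrees with the standard basis modulo $v^{-1}$. By \eqref{eq:braid}, $\tT_i$ maps the first family bijectively to the second.
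\end{proof}

\subsection{Construction of the basis}

\begin{lemma}\label{lem:G}
The set $\cm\cap\ov\cl\cap([\alpha,b]+v^{-1}\cl)$ has exactly one element $G_{\alpha,b}$. These elements form a triangular basis which is permuted by the $\tT_i$.
\end{lemma}

\begin{proof}
We seek $G=[\alpha,b]+\sum_{(\alpha,b)\prec(\beta,b')}g_{\beta,b'}[\beta,b']$ with $g_{\beta,b'}\in v^{-1}\Z[v^{-1}]$. By \eqref{eq:barmatrix}, the coefficient of $[\beta,b']$ in $\ov G$ is the sum of $\ov{g_{\beta,b'}}$ and an element of $\ca_\infty$ determined by the earlier coefficients. Since $\ca_\infty=\co\oplus v\Z[v]$, we can choose $g_{\beta,b'}$ so that this sum lies in $\co$. This proves existence.

The difference $d$ of two solutions has coefficients in $v^{-1}\Z[v^{-1}]$. If $d\neq0$, take a minimal index in its support. The coefficient of $\ov d$ at that index is a nonzero element of $v\Z[v]$, which contradicts $\ov d\in\cl$.

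The operators $\K_\alpha\diamond$ and $\tT_i$ commute with the bar-involution, preserve $\cm$ and $\cl$, and permute the standard basis modulo $v^{-1}\cl$. By uniqueness they permute the $G_{\alpha,b}$.
\end{proof}

\begin{theorem}\label{thm:general}
The elements
\[
L_{\alpha,b}=\frac{v\,G_{\alpha,b}-v^{-1}\,\ov{G_{\alpha,b}}}{v-v^{-1}}
\]
form a dual canonical basis of $\tUi$ with structure constants in $\cz_C$. In finite type it is the basis of \cite{LP25,CLPRW26}.
\end{theorem}

\begin{proof}
These elements are bar-invariant. By Lemma~\ref{lem:G}, they are permuted by $\K_\alpha\diamond$ and $\tT_i$ in the same way as the $G_{\alpha,b}$. Omitting indices, we have
\[
L=G+\frac{G-\ov G}{v^2-1}.
\]
The element $G-\ov G$ lies in $\cl$ and involves only indices above $(\alpha,b)$. Since $(v^2-1)^{-1}\in v^{-2}\co$, we obtain a dual canonical basis.

We have $g-\ov g\in(v-v^{-1})\ca$ for all $g\in\ca$. With \eqref{eq:barmatrix} this gives $G-\ov G\in(v-v^{-1})\ca_C\cm$. By unitriangularity, the $L_{\alpha,b}$ form a $\cz_C$-basis of $\cz_C\cm$. This module is a ring by \eqref{eq:star}.

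In finite type $\ca_C=\ca$, so the coefficients of $L_{\alpha,b}-[\alpha,b]$ lie in $v^{-1}\Z[v^{-1}]$. Together with bar-invariance, this is the characterization in \cite[Theorem B]{CLPRW26}. That basis recovers the one of \cite{LP25}.
\end{proof}

\section{Integral forms in affine type}\label{sec:affine}

In this section $C$ is indecomposable of affine type, the $d_i$ are coprime, and $\delta$ is the null root. Thus $\tau\delta=\delta$ and $(\delta,\Z^\I)=0$.

We choose the vertex $0$ as in \cite{BN04} and put $\I_0=\I\setminus\{0\}$. For $i\in\I_0$, let $\tilde d_i=1$ if $C$ is untwisted or of type $A_{2n}^{(2)}$, and let $\tilde d_i=d_i$ otherwise. The shortest simple root of $A_{2n}^{(2)}$ is called \emph{exceptional}. Put $q_i=v_i^2$ if $i$ is exceptional, and $q_i=v_i$ otherwise.

\subsection{The imaginary part}

We recall the PBW theory of \cite{BCP99}, \cite[\S3]{BN04} and \cite{Da00}. The integral imaginary root vectors $P_{i,k}$, for $i\in\I_0$ and $k\geq1$, have weight $k\tilde d_i\delta$. They generate a polynomial algebra $\ff_0\subset\ff$. Let $\bP=\ca[P_{i,k}]$, and write
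\[
P_i(u)=1+\sum_{k\geq1}P_{i,k}u^k=\exp\Big(\sum_{k\geq1}\sfp_{i,k}u^k/k\Big).
\]
Let $X$ (respectively $Y$) run over the PBW monomials in divided powers of the real root vectors whose roots are positive (respectively negative) modulo $\delta$.
\begin{itemize}
\item[(P1)] We have $\ff_\ca=\bigoplus_{X,Y}X\bP Y$. The sum is orthogonal, and
\[
(XxY,XyY)=(X,X)(x,y)(Y,Y),\qquad x,y\in\ff_0.
\]
The scalars $(X,X)^{-1}$ and $(Y,Y)^{-1}$ lie in $\ca$. Up to powers of $v$, the elements $X^*=X/(X,X)$ and $Y^*=Y/(Y,Y)$ are products of dual root vectors. A dual root vector is obtained from some $\theta_l^*$ by applying operators $T_j^{\pm1}$ without leaving $\ff$.
\item[(P2)] Make $\ff_0$ a Hopf algebra in which the $\sfp_{i,k}$ are primitive. The form restricts to a Hopf pairing on $\ff_0$. For $k\tilde d_i=l\tilde d_j$ and $m=\min(k,l)$, we have
\[
(\sfp_{i,k},\sfp_{j,l})=\pm\max(k,l)\,\frac{v^{m(\alpha_i,\alpha_j)}-v^{-m(\alpha_i,\alpha_j)}}{(q_i^k-q_i^{-k})(q_j^l-q_j^{-l})},
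\]
unless $i=j$ is exceptional. In that case
\[
(\sfp_{i,k},\sfp_{i,k})=k\,\frac{q_i^k+q_i^{-k}-(-1)^k}{q_i^k-q_i^{-k}}.
\]
The sign is $+$ for $i=j$. In simply-laced type it is $(-1)^k$ for adjacent $i,j$.
\end{itemize}
The formulas in (P2) are those of \cite[Theorem 5.3.2 and \S7.2]{Da00}, written in our normalization.

Let $\bA_0\subset\ff_0$ be the lattice dual to $\bP$. By (P1), $\bA=\bigoplus X^*\bA_0Y^*$. Define $\sa_i(z)=\sum_{k\geq0}\sa_{i,k}z^k$, with $\sa_{i,k}\in\ff_0$, by requiring $(\sa_i(z),-)$ to be the algebra homomorphism on $\ff_0$ given by
\[
P_j(u)\longmapsto1+\delta_{ij}zu.
\]
The series $\sa_i(z)$ are group-like. The duality between complete and monomial symmetric functions gives $\bA_0=\ca[\sa_{i,k}]$.

We also use the group-like series
\[
\Theta_i(u)=\sum_{k\geq0}\Theta_{i,k}u^k=\frac{P_i(q_iu)}{P_i(q_i^{-1}u)}.
\]
Their coefficients generate a polynomial Hopf subalgebra $\bD=\ca[\Theta_{i,k}]$ of $\bP$. Since $q_i^k-q_i^{-k}$ is a unit of $\ca_\infty$, (F1) gives
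\begin{equation}\label{eq:infty}
\ca_\infty\bD=\ca_\infty\bP=\ca_\infty\bA_0.
\end{equation}

Fix $n\geq1$. For the $i$ with $\tilde d_i\mid n$, put $k_i=n/\tilde d_i$. Let
\[
\mathfrak p_n=\bigoplus_i\ca_\Q\,\sfp_{i,k_i},\qquad \mathfrak d_n=\bigoplus_i\ca_\Q\,(q_i^{k_i}-q_i^{-k_i})\sfp_{i,k_i},
\]
and let $\mathfrak a_n\subset\Q(v)\mathfrak p_n$ be the lattice dual to $\mathfrak p_n$. Then $\ca_\Q\bP$, $\ca_\Q\bD$ and $\ca_\Q\bA_0$ are the symmetric algebras on $\bigoplus\mathfrak p_n$, $\bigoplus\mathfrak d_n$ and $\bigoplus\mathfrak a_n$.

\begin{lemma}\label{lem:residue}
We have $\mathfrak d_n=\mathfrak p_n\cap\mathfrak a_n$ and $\bD\subset\bA_0$.
\end{lemma}

\begin{proof}
Let $g_{ij}=(\sfp_{i,k_i},\sfp_{j,k_j})$. By (P2), $(q_i^{k_i}-q_i^{-k_i})g_{ij}\in\ca$. Hence $\mathfrak d_n\subset\mathfrak p_n\cap\mathfrak a_n$. With \eqref{eq:infty} we get $\bD\subset\ca_\Q\bA_0\cap\ca_\infty\bA_0=\bA_0$.

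Conversely, let $\sum c_i\sfp_{i,k_i}\in\mathfrak a_n$ with $c_i\in\ca_\Q$. Fix $\zeta\in\mathbb C^\times$, and let $I_\zeta$ be the set of $i$ such that $q_i^{2k_i}=1$ at $v=\zeta$. The entry $g_{ij}$ is regular at $\zeta$ unless $i,j\in I_\zeta$. For $i,j\in I_\zeta$ it has at most a simple pole. Writing $q_i=v^{t_i}$, its residue in the variable $\log v$ is
\[
\pm\frac{(\alpha_i,\alpha_j)}{2t_it_j},
\]
with sign $+$ on the diagonal. At an exceptional diagonal entry this expression equals $1/4$, while the actual residue is $1/4$ or $3/4$.

The diagram $\I_0$ is a tree, so the signs can be removed by conjugating with a diagonal matrix of signs. Hence the residue matrix is positive definite. Since $\sum_ic_ig_{ij}$ is regular at $\zeta$ for all $j$, we get $c_i(\zeta)=0$ for $i\in I_\zeta$. The zeros of $q_i^{k_i}-q_i^{-k_i}$ are simple, so it divides $c_i$.
\end{proof}

\subsection{A central extension}

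Let $Z$ be a copy of the graded Hopf algebra $\ff_0$, and write $x^\circ\in Z$ for the copy of $x$. Give $Z$ the Hopf pairing with
\[
(\sfp_{i,k}^\circ,\sfp_{j,l}^\circ)=-(\sfp_{i,k},\sfp_{j,l}).
\]
Let $\ff^e=\ff\otimes Z$, with the total grading and the tensor product multiplication, coproduct $r$ and form. Define an algebra homomorphism $\jmath:\ff_0\to\ff^e$ by $\jmath(\sfp_{i,k})=\sfp_{i,k}+\sfp_{i,k}^\circ$. Extend it linearly to $\ff$ by $\jmath(X^*xY^*)=X^*\jmath(x)Y^*$. Since $\jmath(\sa_i(u))=\sa_i(u)\sa_i(u)^\circ$, we have
\begin{equation}\label{eq:lift}
\jmath(b)\in b+\bA\otimes(\bA_0^\circ)_{>0},\qquad b\in\bB^*.
\end{equation}
Define
\[
\bA_0^e=\jmath(\bA_0)\bD^\circ,\qquad \bA^e=\bigoplus_{X,Y}X^*\bA_0^eY^*=\bigoplus_{b\in\bB^*}\jmath(b)\bD^\circ.
\]
These are free $\ca$-submodules of $\bA\otimes\bA_0^\circ$.

The form vanishes on $\jmath(\ff_0)$ in nonzero degrees. It is $\ca$-valued between $\bD^\circ$ and each of $\jmath(\bA_0)$ and $\bD^\circ$, because $\bD\subset\bP\cap\bA_0$. Both $\jmath(\bA_0)$ and $\bD^\circ$ are Hopf subalgebras of $\ff_0\otimes Z$. With (P1) we conclude that
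\begin{equation}\label{eq:integral}
(\bA^e,\bA^e)\subset\ca.
\end{equation}

We must show that $\bA^e$ is closed under products, coproducts and the braid operators. The following criterion is used twice.

\begin{lemma}\label{lem:criterion}
Let $\mathbf C\subset\bA\otimes\bA_0^\circ$ be a graded $\ca$-submodule such that $r(\mathbf C)\subset\mathbf C\otimes\mathbf C$ and $(\mathbf C,\jmath(\bA_0))\subset\ca$. Then $\mathbf C\subset\bA^e$.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection of $\ff^e$ onto $\ff_0\otimes Z$. By (P1), every $x\in\ff^e$ equals
\[
\sum_{X,Y}X^*\Big(\sum(x',X)\,\pi(x'')\,(x''',Y)\Big)Y^*.
\]
So it suffices to prove $\pi(\mathbf C)\subset\bA_0^e$.

The map $\pi$ is adjoint to an inclusion of algebras, so it is a coalgebra map. Therefore the $\ca_\Q$-algebra generated by $\pi(\mathbf C)$ is a connected graded commutative and cocommutative bialgebra. Its pairing with $\jmath(\bA_0)$ is $\ca_\Q$-valued. Since $\Q\subset\ca_\Q$, it is generated by primitive elements: the convolution logarithm of the identity takes primitive values, and its convolution exponential is the identity.

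A primitive element of degree $n\delta$ in this algebra has the form $x+y^\circ$ with $x,y\in\mathfrak a_n$. Pairing with $\jmath(\mathfrak a_n)$ gives $(x-y,\mathfrak a_n)\subset\ca_\Q$. So $x-y\in\mathfrak p_n\cap\mathfrak a_n=\mathfrak d_n$, and
\[
x+y^\circ=\jmath(x)+(y-x)^\circ\in\ca_\Q\bA_0^e.
\]
Hence $\pi(\mathbf C)\subset\ca_\Q\bA^e_0$. By \eqref{eq:infty}, we also have
\[
\pi(\mathbf C)\subset\bA_0\otimes\bA_0^\circ=\jmath(\bA_0)\bA_0^\circ\subset\ca_\infty\bA_0^e.
\]
Since $\bA_0^e$ is free and $\ca_\Q\cap\ca_\infty=\ca$, the lemma follows.
\end{proof}

\subsection{Matrix coefficients of level zero modules}

For $i\in\I_0$, let $\varpi_i$ be the level zero fundamental weight, normalized as in \cite{BN04}. Let $V_i=V(-\varpi_i)$ be the extremal weight module, with generator $\eta_i$. We use the following facts from \cite{Ka94}, \cite[\S5]{Ka02} and \cite[\S2, \S4]{BN04}.
\begin{itemize}
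\item[(V1)] The module $V_i$ is integrable and has finite-dimensional weight spaces. Its global basis spans $V_{i,\ca}=\bU_\ca\eta_i$ and contains the extremal vectors $\eta_{i,w}$, for $w\in W$. There is an automorphism $z$ of weight $\tilde d_i\delta$ which commutes with all $e_l,f_l$ and permutes the global basis.
\item[(V2)] Modulo $\delta$, the weights of $V_i$ lie in $-\varpi_i+\N^{\I_0}$. The weight spaces with weight congruent to $-w\varpi_i$ are spanned by the $z^k\eta_{i,w}$, for $k\in\Z$.
\item[(V3)] We have $P_j(u)^+\eta_i=(1+\delta_{ij}zu)\eta_i$.
\item[(V4)] The isomorphisms $V(\lambda)\cong V(w\lambda)$ preserve global bases.
\end{itemize}

For $\eta\in V_{i,\ca}$ and $\xi$ in the graded $\ca$-dual of $V_{i,\ca}$, define $c(\xi,\eta)\in\bA$ by $(c(\xi,\eta),y)=\xi(y^+\eta)$. Put
\[
c^e(\xi,\eta)=\sum_{k\geq0}c(\xi,z^k\eta)\,\sa_{i,k}^\circ\ \in\ \bA\otimes\bA_0^\circ.
\]
The sum is finite. Let $\mathbf C_i$ be the $\ca$-span of these elements. Since $\sa_i(z)^\circ$ is group-like, the usual formula for the coproduct of a matrix coefficient gives $r(\mathbf C_i)\subset\mathbf C_i\otimes\mathbf C_i$.

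Let $\xi_k$ be the functional which takes the coefficient of $z^k\eta_i$. By (V2), $Y^+\eta_i=0$ for $Y\neq1$, and $\xi_kX^+=0$ for $X\neq1$. With (V3) this gives
\begin{equation}\label{eq:acoef}
c(\xi_k,\eta_i)=\sa_{i,k},\qquad c^e(\xi_k,\eta_i)=\jmath(\sa_{i,k}).
\end{equation}

The next lemma is a version of the integrality of normalized $R$-matrices.

\begin{lemma}\label{lem:Ci}
We have $\mathbf C_i\subset\bA^e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:criterion}, and since $\mathbf C_i$ is a coalgebra, it suffices to show that $\mathbf C_i$ pairs integrally with the generators $\jmath(\sa_{j,n})$. Fix $j$, and define operators $\sfb_n$ on $V_i$ by
\[
\sum_{n\geq0}\sfb_nu^n=\big(\sa_i(z),\sa_j(u)\big)^{-1}\sa_j(u)^+.
\]
Then $(c^e(\xi,\eta),\jmath(\sa_{j,n}))=\xi(\sfb_n\eta)$. Also $\sfb_0=1$, and $\sfb_n\eta_i=0$ for $n>0$ by (V3). We prove by induction on $n$ that $\sfb_n$ preserves $V_{i,\ca}$.

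We first show that each commutator $[\sfb_n,f_l^{(m)}]$ preserves $V_{i,\ca}$. For $x\in\ff$, the commutation formula \cite[3.1.7]{Lus93} reads, on a weight vector,
\[
x^+f_l^{(m)}=\sum_{s+t\leq m}\pm v^*f_l^{(m-s-t)}(x^{s,t})^+,\qquad x^{s,t}=\sum(x',\theta_l^{(s)})\,x''\,(x''',\theta_l^{(t)}).
\]
The term $s=t=0$ has coefficient $1$. The coefficients depend on the weights of $x$ and of the vector only modulo $\delta$. By \eqref{eq:acoef} for $V_j$,
\[
\sa_j(u)^{s,t}=\sum_kc\big(\xi_ke_l^{(s)},e_l^{(t)}\eta_j\big)u^k.
\]
Let $(s,t)\neq(0,0)$, and expand this series using (P1) and (V2). If $l\neq0$, it vanishes for $s>0$, and
\[
\sa_j(u)^{0,t}=\sa_j(u)\sum_{k\geq1}\sum_Y\xi_k\big(Y^+e_l^{(t)}\eta_j\big)Y^*u^k.
\]
If $l=0$, it vanishes for $t>0$, and
\[
\sa_j(u)^{s,0}=\Big(\sum_{k\geq1}\sum_X\xi_k\big(e_0^{(s)}X^+\eta_j\big)X^*u^k\Big)\sa_j(u).
\]
In both cases the extra factor lies in $u\,\ff_\ca[[u]]$. So $[\sfb_n,f_l^{(m)}]$ is a sum of products of lattice-preserving operators and operators $\sfb_{n'}$ with $n'<n$. By induction it preserves $V_{i,\ca}$.

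By (V2), $\sfb_n\eta_{i,w}=\kappa_wz^k\eta_{i,w}$, where $k=n\tilde d_j/\tilde d_i$ and $\kappa_w\in\Q(v)$. This is read as $0$ if $k\notin\Z$. One of $\eta_{i,w}$ and $\eta_{i,s_lw}$ is obtained from the other by applying some $f_l^{(m)}$. Hence $\kappa_w\equiv\kappa_{s_lw}$ modulo $\ca$. Since $\kappa_1=0$, all $\kappa_w$ lie in $\ca$.

It follows that $\sfb_n$ maps $\sum_w\ff_\ca^-\eta_{i,w}$ into $V_{i,\ca}$. This sum is stable under the $e_l^{(m)}$, because for $m>0$ the vector $e_l^{(m)}\eta_{i,w}$ is either zero or of the form $f_l^{(m')}\eta_{i,s_lw}$. So the sum is all of $V_{i,\ca}$.
\end{proof}

Modulo $\delta$, the involution $\tau$ acts on the level zero weights as the product of a Weyl group element and an involution $i\mapsto i'$ of the diagram $\I_0$. The latter is trivial outside simply-laced type. Let $\tau$ act on $Z$ by $\sfp_{i,k}^\circ\mapsto\sfp_{i',k}^\circ$. By (P2) it preserves the form.

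Let $\psi$ act on $Z$ as the ring automorphism with $v\mapsto v^{-1}$ and $\sfp_{i,k}^\circ\mapsto-\sfp_{i,k}^\circ$. The values in (P2) change sign under $v\mapsto v^{-1}$. Hence $\psi$ fixes the $\sa_{i,k}^\circ$. It also fixes the $\Theta_{i,k}^\circ$. Finally, extend the maps $T_l:\ff[l]\to{}^\sigma\ff[l]$ by $Z$-linearity.

\begin{proposition}\label{prop:Ae}\leavevmode
\begin{enumerate}
\item $\bA^e$ is a subalgebra of $\ff^e$, and $r(\bA^e)\subset\bA^e\otimes\bA^e$.
\item $\bA^e$ is stable under $\tau$ and $\psi$.
\item For $J\subsetneq\I$, we have $\bA^e=\bA_J\cdot\big(\bA^e\cap(\ff[J]\otimes Z)\big)$, and $T_{w_J}$ maps $\bA^e\cap(\ff[J]\otimes Z)$ into $\bA^e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bA'$ be the $\ca$-algebra generated by $\bD^\circ$ and the $\mathbf C_i$. The generators span a coalgebra, so $r(\bA')\subset\bA'\otimes\bA'$. We show that $\bA'=\bA^e$.

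\emph{Step 1: $\bA'\subset\bA^e$.} By Lemma~\ref{lem:Ci} and \eqref{eq:integral}, the form is $\ca$-valued on the coalgebra of generators. Hence it is $\ca$-valued on $\bA'$. By \eqref{eq:acoef}, $\bA_0^e\subset\bA'$. So Lemma~\ref{lem:criterion} applies to $\bA'$.

\emph{Step 2: factorization.} Suppose that $\bA_J\subset\bA'$. Write $x\in\bA'$ as $\sum_{u\in\bB_J^*}ux_u$ with $x_u\in\ff[J]\otimes Z$. We claim that all $x_u$ lie in $\bA'$. Take $u$ of maximal height with $x_u\neq0$, and let $u^\vee$ be the canonical basis element dual to $u$. By (F2),
\[
x_u=\sum(x',u^\vee)\,x''\in\bA'.
\]
Subtract $ux_u$ and repeat. The same argument applies to the decomposition $({}^\sigma\ff[J]\otimes Z)\,\ff_J$.

This step applies to $J=\{l\}$. Indeed, choose $i$ and $w$ with $e_l\eta_{i,w}\neq0$. Then $e_l\eta_{i,w}$ is a global basis vector. If $\xi$ is its coefficient functional, then $c^e(\xi,\eta_{i,w})=\theta_l^*$.

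\emph{Step 3: braid operators.} Up to a power of $v$, a product of homogeneous elements $c^e(\xi^a,\eta^a)\in\mathbf C_{i_a}$, for $1\leq a\leq m$, equals
\[
c^e(\xi,\eta):=\sum_{k_1,\dots,k_m}c\big(\xi,z_1^{k_1}\cdots z_m^{k_m}\eta\big)\,\sa^\circ_{i_1,k_1}\cdots\sa^\circ_{i_m,k_m}.
\]
Here $\xi=\bigotimes\xi^a$, $\eta=\bigotimes\eta^a$, and $z_a$ acts on the $a$th factor of $\bigotimes V_{i_a}$. On this integrable module $T_l$ commutes with the $z_a$. It preserves the tensor product of the lattices, and likewise that of their graded duals.

Let $x\in\bA'\cap(\ff[l]\otimes Z)$, and write $x=\sum c^e(\xi,\eta)s$ with $s\in\bD^\circ$. Put
\[
y=\sum c^e(\xi T_l^{-1},T_l\eta)\,s\in\bA'.
\]
For $x_1\in\ff[l]$, pairing in the factor $\ff$ gives $(y,T_lx_1)=(x,x_1)=(T_lx,T_lx_1)$. So $T_lx$ is the orthogonal projection of $y$ onto ${}^\sigma\ff[l]\otimes Z$. By Step 2, $T_lx\in\bA'$. The same proof works for $T_l^{-1}$.

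\emph{Step 4: conclusion.} By Steps 2 and 3, $\bA'$ contains all dual root vectors. So it contains all $X^*$ and $Y^*$, and $\bA'=\bA^e$. This proves (1). For $J\subsetneq\I$, the algebra $\bA_J$ is generated by dual root vectors. So (3) follows from Steps 2 and 3 and (F3).

For (2), both maps preserve $\bD^\circ$. By (V4), the twist of $V_i$ by $\tau$ is isomorphic to $V_{i'}$, up to a shift of weights by a multiple of $\delta$. The isomorphism preserves global bases, so it commutes with $z$. Hence $\tau(\mathbf C_i)=\mathbf C_{i'}$. The canonical basis of $\ff$ acts on the global basis by bar-invariant matrices. So if $\xi,\eta$ are basis vectors and $c^e(\xi,\eta)$ has degree $\nu$, then $\psi$ multiplies it by $v^{(\nu,\nu)/2}$. Hence $\psi(\mathbf C_i)=\mathbf C_i$.
\end{proof}

\subsection{Integral dual canonical bases}

Define $H^e=\ff^e[h]$, its pairing, the product $*$ and the elements $[\alpha,x]$ by the formulas used for $\ff$. Then $(H,*)$ is a subalgebra of $(H^e,*)$. Since $\delta$ is null, for $a\in H$, $x\in\ff$ and $s\in Z$ we have
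\begin{equation}\label{eq:central}
a*s=s*a=as,\qquad [\alpha,xs]=[\alpha,x]s.
\end{equation}
The Hopf algebra $Z$ is commutative and cocommutative, its pairing is symmetric, and $\tau\delta=\delta$. So \eqref{eq:star} shows that the subalgebra $(Z[h_\delta],*)$ is commutative. By \eqref{eq:central} it is central.

Identity \eqref{eq:psipair} holds on $H^e$, since it holds on the $\sfp^\circ_{i,k}$ by (P2). The proof of Lemma~\ref{lem:bar} then shows that $\Xi\psi$ extends the bar-involution to an anti-involution of $(H^e,*)$. By Proposition~\ref{prop:Ae} and \eqref{eq:integral}, $\bA^e[h]$ is a bar-stable subring of $(H^e,*)$.

We now specialize the center. We have
\[
\ov{\Theta^\circ_{i,k}}=\sum_{0\leq2m\leq k}\langle\Theta^\circ_{i,m},\Theta^\circ_{i,m}\rangle\,\Theta^\circ_{i,k-2m}h_{m\tilde d_i\delta},
\]
with coefficients in $\ca$. By Lusztig's Lemma \cite[Theorem 1.1]{BZ14}, there is a unique bar-invariant element
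\[
t_{i,k}\in\Theta^\circ_{i,k}+\sum_{0<2m\leq k}v^{-1}\Z[v^{-1}]\,\Theta^\circ_{i,k-2m}h_{m\tilde d_i\delta}.
\]
Modulo $h_\delta$, the product $*$ is the ordinary product. Therefore $(\bD^\circ[h_\delta],*)$ is the polynomial ring over $\ca[h_\delta]$ in the $t_{i,k}$, for $k\geq1$. Let $\chi:(Z[h_\delta],*)\to\Q(v)[h_\delta]$ be the homomorphism which fixes $h_\delta$ and kills all $t_{i,k}$. Then
\[
\Pi:(H^e,*)\longrightarrow(H,*),\qquad \Pi(as)=a\chi(s)\quad(a\in H,\ s\in Z),
\]
is a graded algebra homomorphism commuting with the bar-involution. Extend it to $\Q(v^{1/2})$, and put
\[
\cm^{\mathrm{aff}}=\Pi\Big(\sum_\alpha[\alpha,\bA^e]\Big)\subset\tUi.
\]

\begin{proposition}\label{prop:lattice}
The $\ca$-module $\cm^{\mathrm{aff}}$ is stable under the bar-involution, the operators $\K_\alpha\diamond$ and the $\tT_i$. Its $\cz$-span is a subring of $\tUi$. It has the $\ca$-basis
\begin{equation}\label{eq:affbasis}
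\Pi[\alpha,\jmath(b)]\in[\alpha,b]+\sum_{(\alpha,b)\prec(\beta,b')}\ca_\infty[\beta,b'].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:standard}, the degree $\mu$ part of $\cm^{\mathrm{aff}}$ is $v^{(\mu,\mu)/4}$ times that of $\Pi(\bA^e[h])$. Since $(\mu,\mu)$ is even, the statements on products and on the bar-involution follow. Stability under $\K_\alpha\diamond$ is clear.

For $s\in\bD^\circ$, the difference $\jmath(b)*s-\jmath(b)s$ lies in $\sum_{m>0}\bA^eh_{m\delta}$. Moreover $\chi(\bD^\circ)\subset\ca[h_\delta]$. By induction on the degree in $\bA^e$, the elements $\Pi[\alpha,\jmath(b)]$ span $\cm^{\mathrm{aff}}$. Their expansion \eqref{eq:affbasis} follows from \eqref{eq: lift}, because $\chi(\bA_0^\circ)\subset\ca_\infty[h_\delta]$ by \eqref{eq:infty}. In particular they are linearly independent.

Extend $\tT_i$ by $\tT_i(as)=\tT_i(a)s$. It commutes with $\Pi$, since it fixes $h_\delta=\K_\delta$. By \eqref{eq:central}, formula \eqref{eq:braid} remains valid for $x\in\ff[J]\otimes Z$. Proposition~\ref{prop:Ae}(1) and (3) now show that $\tT_i$ maps $\sum_\alpha[\alpha,\bA^e]$ into itself.
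\end{proof}

\begin{theorem}\label{thm:affine}
For each $(\alpha,b)$, the set $\cm^{\mathrm{aff}}\cap([\alpha,b]+v^{-1}\cl)$ contains a unique bar-invariant element $L^{\mathrm{aff}}_{\alpha,b}$. These elements form an integral dual canonical basis of $\tUi$.
\end{theorem}

\begin{proof}
We have $\ca_\infty=\ca+v^{-1}\co$. So a unitriangular change over $\ca$ turns \eqref{eq:affbasis} into a basis $\{m_{\alpha,b}\}$ of $\cm^{\mathrm{aff}}$ whose off-diagonal coefficients lie in $v^{-1}\co$. This is also an $\co$-basis of $\cl$. Hence
\[
\cm^{\mathrm{aff}}\cap v^{-1}\cl=\sum v^{-1}\Z[v^{-1}]\,m_{\alpha,b}.
\]
In this basis the bar-involution is unitriangular by \eqref{eq:barmatrix}, and it has entries in $\ca$ by Proposition~\ref{prop:lattice}. Lusztig's Lemma gives the existence, uniqueness and unitriangularity of the $L^{\mathrm{aff}}_{\alpha,b}$.

These elements form an $\ca$-basis of $\cm^{\mathrm{aff}}$, so their structure constants lie in $\cz$. By Lemma~\ref{lem:crystal}, Proposition~\ref{prop:lattice} and uniqueness, they are permuted by the $\tT_i$, and $L^{\mathrm{aff}}_{\alpha,b}=\K_\alpha\diamond L^{\mathrm{aff}}_{0,b}$.
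\end{proof}

\begin{example}
Let $C$ be of type $A_1^{(1)}$ and $\tau=\mathrm{id}$, so that $\tUi$ is the universal $q$-Onsager algebra. The elements $b_1=\sa_{1,1}$, $b_2=\sa_{1,2}$ and $b_3=b_1^2-b_2$ lie in $\bB^*$. We have $(b_1,b_1)=(v-v^{-1})/[2]$ and
\[
b_1*b_1=b_2+b_3+\frac{v-v^{-1}}{[2]}\K_\delta,\qquad \ov{b_2}=b_2+\frac{v-v^{-1}}{[2]}\K_\delta.
\]
So the lattice $\cm$ is stable under neither products nor the bar-involution. The construction gives $\chi(\sa_{1,2}^\circ)=v^2(1+v^2)^{-1}h_\delta$. Hence $L^{\mathrm{aff}}_{0,b_1}=b_1$ and
\[
L^{\mathrm{aff}}_{0,b_k}=b_k-\frac{\K_\delta}{1+v^2}\quad(k=2,3),\qquad b_1*b_1=L^{\mathrm{aff}}_{0,b_2}+L^{\mathrm{aff}}_{0,b_3}+\K_\delta.
\]
\end{example}

The Drinfeld double $\tU$ of $C$ is the $\imath$quantum group of $\I\sqcup\tau\I$. In this realization, the central elements $K_\delta$ and $K'_\delta$ are $h_\delta$ and $h_{\tau\delta}$ in some order. The standard basis descends to a basis of $\tU/(K_\delta-K'_\delta)$, with $\alpha$ taken modulo $\Z(\delta-\tau\delta)$. The order $\prec$, the bar-involution and the $\tT_i$ descend as well. So Definition~\ref{def:dcb} applies to this quotient.

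\begin{theorem}\label{thm:loop}
The algebra $\tU/(K_\delta-K'_\delta)$ has an integral dual canonical basis.
\end{theorem}

\begin{proof}
Use $\ff^e\otimes\ff^e$, $\bA^e\otimes\bA^e$ and $Z\otimes Z$, with $\tau$ exchanging the factors. Property \eqref{eq:integral} and Proposition~\ref{prop:Ae}(1),(2) hold factor by factor. So does Proposition~\ref{prop:Ae}(3) for $J=\{i,\tau i\}$.

In this subsection, the equality $\tau\delta=\delta$ was needed only to make $Z[h_\delta]$ commutative. For $s,s'\in Z\otimes Z$, formula \eqref{eq:star} shows that $s*s'$ and $s'*s$ differ by the exchange of $h_\delta$ and $h_{\tau\delta}$. So they agree in the quotient. The definition of $\Pi$ and the proofs of Proposition~\ref{prop:lattice} and Theorem~\ref{thm:affine} now apply unchanged.
\end{proof}

\section{Obstructions to integrality}\label{sec:obstruction}

In this section $\{L_{\alpha,b}\}$ is any triangular basis of $\tUi$. Let $\cR\subset\Q(v^{1/2})$ be a ring containing $\cz$ and the structure constants. Let $\Lambda$ be the $\cR$-span of the basis, which is a ring under $*$.

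If no index lies above $(\alpha,b)$, then $L_{\alpha,b}=[\alpha,b]$. In particular the $\theta_i^*$ and the $h_\beta$ are basis elements, up to powers of $v^{1/2}$.

\subsection{Quantum groups}

\begin{theorem}\label{thm:double}
Let $J\subset\I$ satisfy $(\alpha_j,\alpha_{\tau k})=0$ for all $j,k\in J$. Then $(\bA_J,\bA_J)\subset\cR$. In particular, if $J$ is not of finite type, then $\tUi$ has no integral triangular basis.
\end{theorem}

\begin{proof}
The sets $J$ and $\tau J$ are disjoint. So no index lies above $(0,b)$ when $b\in\bB_J^*\cup\bB_{\tau J}^*$. Hence $\bA_J$ and $\bA_{\tau J}$ lie in $\Lambda$.

Suppose that the form on $\bA_J$ is $\cR$-valued in heights below $n$. Then \eqref{eq:star} and induction on height give $xyh_\beta\in\Lambda$, for all $x\in\bA_J$ and $y\in\bA_{\tau J}$ of heights below $n$.

Now let $x\in\bA_J$ have weight $\nu$ of height $n$, and let $y\in\bA_{\tau J}$ have weight $\tau\nu$. Since $\ff_J$ and $\ff_{\tau J}$ commute in $\ff$, formula \eqref{eq:star} gives
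\[
x*y-y*x\equiv(\tau x,y)(h_{\tau\nu}-h_\nu)\pmod\Lambda.
\]
The left side lies in $\Lambda$. Up to units, $h_{\tau\nu}$ and $h_\nu$ are distinct basis elements. Hence $(\tau x,y)\in\cR$. The last assertion follows from Proposition~\ref{prop:den}(2).
\end{proof}

Take $J$ to be one of the two copies in the diagram of $\tU$. A localization of the factorial ring $\cz$ which contains a reduced fraction contains the inverse of its denominator. So Theorems~\ref{thm:general} and~\ref{thm:double} give Theorem~\ref{C}(1).

\subsection{A split example}

For $\tau=\mathrm{id}$ the preceding theorem gives no information. We obtain an obstruction from a Serre relation instead.

\begin{theorem}\label{thm:split}
Let $C$ be the matrix \eqref{eq:rank4}, with $\I=\{1,2,3,4\}$ and all $d_i=1$, and let $\tau=\mathrm{id}$. Every triangular basis of $\tUi$ has a structure constant with a pole at a zero of $[3]$.
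\end{theorem}

\begin{proof}
Suppose not, and let $\cR$ be the ring of functions with no pole at the zeros of $[3]$. The elements $[2]$ and $1-v^{-2}$ are units of $\cR$. Let $J=\{1,3,4\}$, which has type $A_1\times A_2$.

\emph{Step 1: $\Lambda\cap\Q(v^{1/2})\ff_J[h]=\cR\bA_J[h]$.} By the PBW basis in type $A_1\times A_2$, the algebra $\cR\bA_J$ is generated by the $\theta_s$ with $s\in J$. By \eqref{eq:star} and induction on height, $\cR\bA_J[h]\subset\Lambda$. For $b\in\bB_J^*$, the elements $L_{\alpha,b}$ and $[\alpha,b]$ form two bases of $\Q(v^{1/2})\ff_J[h]$, related by a unitriangular matrix. We have just seen that its inverse has entries in $\cR$. Hence so does the matrix itself, and the claim follows.

\emph{Step 2: a relation in $\ff$.} For $s\in J$ and homogeneous $x\in\ff[J]$, put
\[
D_s(x)=x\theta_s-v^{(\alpha_s,|x|)}\theta_sx,\qquad \partial_s(x)=\sum x'\,(x'',\theta_s).
\]
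These operators preserve $\ff[J]$ and are adjoint to each other on it. Up to powers of $v$ on weight spaces, they are the Chevalley generators of the adjoint action of the quantum group of $J$. The element $\theta_2^*$ generates the simple module whose highest weight is $(1;3,0)$. This is the tensor product of the vector representation of $\mathfrak{sl}_2$ and the symmetric cube of the vector representation of $\mathfrak{sl}_3$.

Put
\[
w_{p,q}=D_4^{(q)}D_3^{(p)}(\theta_2^*),\qquad \hat w_{p,q}=D_1(w_{p,q}).
\]
These vectors are nonzero exactly for $0\leq q\leq p\leq3$. In that range, the usual formulas for this module are
\begin{equation}\label{eq:module}
\begin{aligned}
D_3w_{p,q}&=v^*[p-q+1]\,w_{p+1,q},&\qquad \partial_3w_{p,q}&=v^*[4-p]\,w_{p-1,q},\\
D_4w_{p,q}&=[q+1]\,w_{p,q+1},& \partial_4w_{p,q}&=v^*[p-q+1]\,w_{p,q-1},\\
\partial_1w_{p,q}&=0,& \partial_1\hat w_{p,q}&=w_{p,q}.
\end{aligned}
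\end{equation}
The Serre relation of weight $\alpha_1+2\alpha_2$ reads $w_{0,0}\hat w_{0,0}=v\,\hat w_{0,0}w_{0,0}$. Apply $D_4^{(2)}D_3^{(4)}$ to it, using the rule $D_s^{(n)}(xy)=\sum_mv^*D_s^{(m)}(x)D_s^{(n-m)}(y)$, and divide by $[3]^2$. With $y_{p,q}=w_{p,q}/[3]$ and $\hat y_{p,q}=\hat w_{p,q}/[3]$, we get
\begin{equation}\label{eq:relation}
\sum_{(p,q)\in\Sigma}\big(v^*y_{p,q}\,\hat y_{4-p,2-q}-v^*\hat y_{p,q}\,y_{4-p,2-q}\big)=0.
\end{equation}
Here
\[
\Sigma=\{(1,0),(1,1),(2,0),(2,1),(2,2),(3,1),(3,2)\},
\]
and this set is stable under $(p,q)\mapsto(4-p,2-q)$.

\emph{Step 3: all factors in \eqref{eq:relation} lie in $\Lambda$.} The element $y_{1,0}$ pairs to $v^{-2}$ with $\theta_2\theta_3$ and to $0$ with $\theta_3\theta_2$. So $v^2y_{1,0}\in\bB^*$. Its weight is $\alpha_2+\alpha_3$, so no index lies above it, and $y_{1,0}\in\Lambda$.

For $x\in\ff[J]$ and $s\in J$, formula \eqref{eq:star} gives
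\[
D_s(x)=x*\theta_s-v^{(\alpha_s,|x|)}\big(\theta_s*x-\partial_s(x)h_{\alpha_s}\big).
\]
So $D_s(x)\in\Lambda$ whenever $x$ and $\partial_s(x)$ lie in $\Lambda$. We apply this to the columns of the following table, from left to right. The entries come from \eqref{eq:module} and are given up to units of $\cR$.
\[
\begin{array}{c|cccccc}
x&y_{1,0}&y_{1,0}&y_{2,0}&y_{2,1}&y_{2,1}&y_{2,2}\\
s&4&3&4&4&3&3\\\hline
\partial_s(x)&0&\theta_2^*&0&y_{2,0}&y_{1,1}&0\\
D_s(x)&y_{1,1}&y_{2,0}&y_{2,1}&y_{2,2}&y_{3,1}&y_{3,2}
\end{array}
\]
Thus $y_{p,q}\in\Lambda$ for $(p,q)\in\Sigma$. Taking $s=1$ gives $\hat y_{p,q}\in\Lambda$ as well.

\emph{Step 4: the deformed relation has a pole.} Let $x,y\in\ff[J]$ both have degree one in $\theta_2$. In a nonzero term of \eqref{eq:star} with $|x'|\neq0$, the element $x'\in\ff[J]$ has degree one in $\theta_2$. Hence so does $y''$. Then $y'\in\ff[J]\cap\ff_J$ is a scalar. Therefore
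\[
x*y=xy+\sum(x',y)\,x''h_{|y|},
\]
and the last sum lies in $\ff_J[h]$.

Let $\rho$ be the left side of \eqref{eq:relation} with every product replaced by $*$. By Step 3 and the last formula, $\rho\in\Lambda\cap\ff_J[h]$. By Step 1, $\rho\in\cR\bA_J[h]$.

Let $\beta=|y_{2,1}|$. Only the term $\hat y_{2,1}*y_{2,1}$ contributes to the coefficient of $h_\beta$ in $\rho$. That coefficient is
\[
-v^*(\partial_1\hat y_{2,1},y_{2,1})\,\theta_1^*=-v^*(y_{2,1},y_{2,1})\,\theta_1^*.
\]
By \eqref{eq:module} and adjointness, $(w_{2,1},w_{2,1})=v^*[2][3](1-v^{-2})$. Hence
\[
(y_{2,1},y_{2,1})=v^*(1-v^{-2})\frac{[2]}{[3]}\notin\cR.
\]
This contradicts $\rho\in\cR\bA_J[h]$.
\end{proof}

A triangular basis restricts to one for every $\tau$-stable subdiagram. So integrality also fails for each $(C,\tau)$ which contains \eqref{eq:rank4} as a principal submatrix on vertices fixed by $\tau$. If these vertices have $d_i\neq1$, replace $v$ by $v_i$ in the proof.

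\end{document}
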